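\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{prop}{Proposition}
\newtheorem{corr}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem*{thm*}{Theorem}

\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\SH}{\mathbf{SH}}
\newcommand{\MS}{\mathbf{MS}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Shv}{\mathrm{Shv}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\one}{\mathbf{1}}
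\newcommand{\ret}{{r\acute{e}t}}

\title{Real Étale Homotopy Theory without Homotopy Invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S$ be any scheme, $RS$ its real spectrum, and $\rho\colon S^0\to\Gm$ the map given by $-1$. We show that inverting $\rho$ in Nisnevich sheaves of spectra on smooth $S$-schemes, with no $\A^1$-localisation and no $\PP^1$-stabilisation, yields the sheaves of spectra on $RS\sqcup S(\FF_3)\sqcup S(\ZZ/4)$. Thus homotopy invariance can be omitted from Bachmann's real étale comparison theorem precisely when $S$ has no points with values in $\FF_3$ or $\ZZ/4$. We also prove an unstable form of this result.

For the non-$\A^1$-invariant motivic spectra of Annala, Hoyois and Iwasa, we show that Bachmann's theorem holds integrally and with no extra factors. More precisely, $\rho^2$ annihilates the reduced affine line over every base, and the exponent $2$ is optimal.
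\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Real realisation sends $\Gm$ to $\RR\setminus 0$, and so turns the map $\rho\colon S^0\to\Gm$ given by the unit $-1$ into an equivalence. Bachmann proved that on motivic spectra this is all it does. Write $\SH(S)$ for the category of motivic spectra over a scheme $S$, $RS$ for the real spectrum of $S$, and $\Sp(Y)$ for the category of sheaves of spectra on a space or site $Y$. His theorem \cite[Theorem 35]{Bac} states that
\begin{equation}\label{eq:bachmann}
\SH(S)[\rho^{-1}]\simeq \Sp(RS)
\end{equation}
if $S$ is Noetherian of finite dimension. Bachmann and Hoyois \cite[Theorem 4.2]{BH} later removed the hypotheses on $S$. Asok, Bachmann, Elmanto and Hopkins \cite{ABEH} established an unstable version, for pointed connected motivic spaces.

All of these results concern $\A^1$-invariant sheaves. In this article we determine what happens without that assumption.

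Let $\Sm_S$ be the Nisnevich site of smooth $S$-schemes. Call a sheaf $E$ of spaces or spectra on $\Sm_S$ \emph{$\rho$-local} if restriction to the sections $\pm1$ gives an equivalence
\[ E(X\times\Gm)\simeq E(X)\times E(X) \]
for every $X$. One might hope that such a sheaf is automatically $\A^1$-invariant. There are two obstructions. The local rings $\FF_3$ and $\ZZ/4$ have exactly two units, $1$ and $-1$. Functions on $X(\FF_3)$, or on $X(\ZZ/4)$, therefore form $\rho$-local sheaves which are not $\A^1$-invariant. Our main result says that nothing else goes wrong. Put
\[ S^\pm=S(\FF_3)\sqcup S(\ZZ/4), \]
with its natural locally profinite topology.

\begin{thm*}[see Theorems \ref{thm:unstable} and \ref{thm:stable}]
For every scheme $S$ there is a canonical symmetric monoidal equivalence
\[ \Sp(\Sm_S)[\rho^{-1}]\simeq \Sp(RS\sqcup S^\pm). \]
Unstably, the category of pointed $\rho$-local sheaves of spaces on $\Sm_S$ is the product of its subcategory of $\A^1$-invariant objects and the category of pointed sheaves on $S^\pm$.
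\end{thm*}

In particular, Nisnevich descent and the inversion of $\rho$ alone produce $\Sp(RS)$ when $S^\pm$ is empty, for example when $6$ is invertible on $S$. Over $\ZZ$ we get three copies of the classical stable homotopy category, corresponding to $X(\RR)$, $X(\FF_3)$ and $X(\ZZ/4)$. The remaining axiom is needed: the result is false for the Zariski topology (Proposition \ref{prop:zariski}).

There is a second way to do without homotopy invariance, which keeps the $\PP^1$-stabilisation. This leads to the category $\MS(S)$ of Annala, Hoyois and Iwasa \cite{AHI1,AHI2}, in which for instance algebraic $K$-theory is representable over singular bases. Here the Tate circle $G=\Sigma^{-1}\PP^1$ is only a summand of $\Gm$, and $\rho$ means the corresponding map $\one\to G$. So the previous theorem does not apply. The failure of homotopy invariance is measured by the reduced affine line $A=\Sigma^\infty(\A^1,0)$.

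\begin{thm*}[see Theorem \ref{thm:MS} and Proposition \ref{prop:sharp}]
For every scheme $S$ the element $\rho^2$ acts as zero on $A\in\MS(S)$, and
\[ \MS(S)[\rho^{-1}]= \MS(S)^\ret\simeq\Sp(RS). \]
If $S$ has a $\ZZ/4$-point, then $\rho$ does not act as zero on $A$.
\end{thm*}

The closest earlier result is due to Burghardt \cite[Proposition 2.1.5]{Bur}. He shows that the minus part of $\MS(S)[1/2]$ is $\A^1$-invariant, which together with \eqref{eq:bachmann} identifies $\MS(S)[\rho^{-1}]$ after inverting $2$. His method transports relations from finite étale divisors in $\PP^1$. Applied over $\ZZ[1/2]$ and $\ZZ[1/3]$ separately, it can also be used to see that some power of $\rho$ kills $A$. To reach the optimal exponent we work over $\ZZ$ itself, where the divisors in question are ramified.

\paragraph{\bf Overview of the proof.}
Once $\rho$ is inverted, squaring on $\Gm$ is nullhomotopic. This contracts $\A^1$ as soon as there is a unit $u$ with $u^2-1$ invertible. So only the residue fields $\FF_2$ and $\FF_3$ matter. For $p=2,3$ we exhibit a Nisnevich neighbourhood $V_p$ of $p\in\Spec(\ZZ)$ over which every pointed, $\A^1$-invariant, $\rho$-local sheaf is trivial. This separates the real part of the category from the rest.

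Over an affine $V_p$-scheme, a pointed $\rho$-local sheaf only sees neighbourhoods of $\FF_p$-points. It follows that $S^0$ is a compact projective generator, and we need only compute the localisation of the two-element set. That is a sheaf of Boolean rings. We identify it by showing that the ring $\A^1$ has the same localisation as $\ZZ/4$ or $\FF_3$.

For $\MS$, we first show that $\rho^2[s]$ vanishes on an étale neighbourhood of the section $s=1$ of $\Gm$. The neighbourhood is given by $s=(a^2+a+1)/(a^2+1)$, and the reason is that $\rho^2$ vanishes on the divisor of this function. A residue computation on $\PP^1$ converts this into the vanishing of $\rho^2$ on $A$.

\paragraph{\bf Overview of the article.}
Sections \ref{sec:rec1} and \ref{sec:rec2} state the results that we quote. Sections \ref{sec:prelim} and \ref{sec:rings} contain the work for the first theorem, and Section \ref{sec:residues} the work for the second. Both are proved in Section \ref{sec:main}. Section \ref{sec:app} gives applications, and Section \ref{sec:sharp} shows that the results are sharp.

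\paragraph{\bf Sources of the arguments.}
The excision of a finite étale divisor in Lemma \ref{lemm:negligible} is the device of \cite[Theorem 2.1.1]{Bur}. The pair of polynomials $a^2+1$, $a^2+a+1$ is used for related purposes in \cite{Hoy,Bur}. That $1/(a^2+1)$ is a function on the real étale affine line is exploited in \cite{ABEH}. Lemma \ref{lemm:boolean} uses the familiar argument that Frobenius kills the higher homotopy of a simplicial ring, and Section \ref{sec:residues} is modelled on Weil reciprocity.

\paragraph{\bf Notation.}
Categories are $\infty$-categories. We write $\Shv(Y)$ for sheaves of spaces on $Y$, not assumed hypercomplete, and $\Shv(Y)_*$ for pointed sheaves. The set of locally constant maps from a space $P$ to a finite set $I$ is $C(P,I)$. A finite set is identified with the corresponding constant $S$-scheme. Our $\rho$ differs by a sign from that of \cite{Bac}, which does not affect any localisation.

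\section{Recollections on \texorpdfstring{$\rho$}{rho}-Localisation}\label{sec:rec1}

All localisations of $\Shv(\Sm_S)$ that we consider are accessible, and their local objects are stable under $E\mapsto E(X\times-)$ for $X\in\Sm_S$. The localisation functors therefore preserve finite products, and their pointed and stable versions are symmetric monoidal.

Let $\cL(S)\subset\Shv(\Sm_S)_*$ consist of the pointed $\rho$-local sheaves, and let $\cH(S)\subset\cL(S)$ consist of those which are also $\A^1$-invariant. The stabilisation of $\cL(S)$ is $\Sp(\Sm_S)[\rho^{-1}]$. The stabilisation of $\cH(S)$ is $\SH(S)[\rho^{-1}]$, because $\Gm\simeq S^0$ is already invertible in $\cH(S)$; compare \cite[Lemma 27]{Bac}.

\begin{thm}\label{thm:known}
Let $S$ be any scheme.
\begin{enumerate}[(1)]
\item \textup{(\cite[Theorem 35]{Bac}, \cite[Theorem 4.2]{BH})} The localisation $\SH(S)[\rho^{-1}]$ coincides with the real étale localisation $\SH(S)^\ret$, and is canonically equivalent to $\Sp(RS)$.
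\item \textup{(\cite[Theorem 1.1]{ABEH})} The category of $\A^1$-invariant real étale sheaves of spaces on $\Sm_S$ is equivalent to $\Shv(RS)$, and $\rho$ is an equivalence in it. The localisation of a pointed connected motivic space $E$ into this category is the telescope $\colim_n \Gm^{\wedge n}\wedge E$ along $\rho$.
\end{enumerate}
\end{thm}

Here sheaves on the small real étale site of $S$ are identified with sheaves on $RS$ \cite[Appendix B]{ES}.

We will also use the affine description of Nisnevich sheaves \cite[Sections 2.3, 3.2 and 3.3]{AHW}. If $S$ is affine, restriction identifies $\Shv(\Sm_S)$ with the presheaves $E$ on affine smooth $S$-schemes such that $E(\emptyset)=*$ and
\begin{equation}\label{eq:excision}
E(X)\simeq E(X_f)\times_{E(Y_f)}E(Y)
\end{equation}
whenever $f\in\OO(X)$ and $Y\to X$ is étale and an isomorphism over $V(f)$.

\section{Recollections on Non-\texorpdfstring{$\A^1$}{A1}-Invariant Motivic Spectra}\label{sec:rec2}

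The category $\MS(S)$ is obtained from $\Sp(\Sm_S)$ by imposing smooth blowup excision and $\otimes$-inverting $T=\Sigma^\infty(\PP^1,1)$ \cite{AHI1,AHI2}. Its $\A^1$-invariant objects form $\SH(S)$. Write $M(X)=\Sigma^\infty X_+$ and $G=\Sigma^{-1}T$. For $Z\subset X$ closed, let $M_Z(X)$ be the cofibre of $M(X\setminus Z)\to M(X)$.

Let $\tau\colon M(\A^1)\to A=\Sigma^\infty(\A^1,0)$ be the projection. Multiplication on $\A^1$ makes $A$ a ring with unit $\tau(1)$, and $\tau(0)=0$. We need the following facts.

\begin{enumerate}[(M1)]
\item The inclusions of $\A^1$ and of $\PP^1\setminus0$ into $\PP^1$, pointed at $1$, are nullhomotopic in $\MS(S)$ \cite[Corollary 4.11]{AHI1}.

\item There is a decomposition of rings $M(\Gm)\simeq Q\times A\times A$, in which the last two projections are induced by the functions $t,t^{-1}\colon\Gm\to\A^1$. The unit and augmentation split $Q$ as $\one\oplus G$. The resulting projection $r\colon M(\Gm)\to G$ is a retraction of the Mayer--Vietoris boundary $G\to M(\Gm)$ \cite[Section 2]{Hoy}.

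\item Put $H^n(X)=[M(X),G^{\otimes n}]$. For a unit $u$ on $X$ put $[u]=r\circ M(u)\in H^1(X)$, and let $\rho=[-1]$. There is a central element $\eta$ of degree $-1$ such that
\[ [1]=0,\qquad [uv]=[u]+[v]+\eta[u][v],\qquad \eta[u^2]=0,\qquad [u][1-u]=0, \]
the last whenever $1-u$ is a unit. The ring $H^*(X)$ is graded $\epsilon$-commutative for $\epsilon=-1-\eta\rho$ \cite[Section 3, Theorem 4.1 and 5.2]{Hoy}.

\item For a closed immersion $Z\subset X$ of smooth $S$-schemes there is a Gysin map from $M_Z(X)$ to the Thom spectrum of the normal bundle. It is natural for transverse maps of pairs and compatible with products by smooth schemes. This is due to Tang \cite{Tang}; see \cite[Theorem 2.3(i) and Remark 2.5]{AHI2}. For $0\subset\A^1$ the Gysin map is the composite $M_0(\A^1)\to\Sigma M(\Gm)\xrightarrow{\Sigma r}T$ \cite[Lemma 4.5]{Hoy}.
\end{enumerate}

By (M2), $\A^1$-localisation takes $\rho\colon\one\to G$ to the map of the same name in $\SH(S)$.

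\begin{lemm}\label{lemm:inverse}
There is a unit $c\in H^0(S)$ such that $[u^{-1}]=c[u]$ for every unit $u$ on a smooth $S$-scheme.
\end{lemm}
\begin{proof}
Inversion $\iota$ is an automorphism of the augmented ring $M(\Gm)$ which interchanges the two projections to $A$. Hence it interchanges the corresponding idempotents, and induces an automorphism of the augmented ring $Q$. Thus $r\iota=cr$ for an automorphism $c$ of the invertible object $G$.
\end{proof}

\section{Preliminary Observations}\label{sec:prelim}

\begin{lemm}\label{lemm:units}
If no residue field of $S$ is $\FF_2$ or $\FF_3$, then every $\rho$-local sheaf on $\Sm_S$ is $\A^1$-invariant.
\end{lemm}
\begin{proof}
The claim is Zariski local on $S$. Every residue field has an element other than $0,\pm1$, so we may assume that there is a unit $u$ with $u^2-1$ invertible.

Work in the $\rho$-localisation of $\Shv(\Sm_S)$. The squaring map of $\Gm$ agrees with the constant map $1$ on $\{\pm1\}$, so these two maps are homotopic. In particular the sections $u^2$ and $1$ are homotopic. Composing with $t\mapsto(t-1)/(u^2-1)$ shows that the sections $1$ and $0$ of $\A^1$ are homotopic. Since localisation preserves products, multiplication on $\A^1$ now gives a homotopy from the identity to the zero map. So $\A^1\simeq*$, and $X\times\A^1\simeq X$ for all $X$.
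\end{proof}

Call a scheme $S$ \emph{negligible} if $\cH(S)$ is trivial, or equivalently if $S^0\simeq*$ in $\cH(S)$. By base change, any scheme over a negligible scheme is negligible. If $X\in\Sm_S$ is negligible, then $X_+\simeq*$ in $\cH(S)$, because restriction to $\Sm_X$ takes $\cH(S)$ into $\cH(X)$.

Put
\[ V_2=\Spec\ZZ[\tfrac1{21}][y]/(y^2+y+2),\qquad V_3=\Spec\ZZ[\tfrac12][y]/(y^2+2). \]
The scheme $V_p$ is étale over $\ZZ$ and has an $\FF_p$-point. So $V_2$, $V_3$ and $\Spec\ZZ[1/6]$ form a Nisnevich cover of $\Spec\ZZ$.

\begin{lemm}\label{lemm:negligible}
The schemes $V_2$ and $V_3$ are negligible.
\end{lemm}
\begin{proof}
Call a unit $u$ on $S$ \emph{positive} if the maps $u,1\colon S^0\to(\Gm)_+$ are homotopic in $\cH(S)$. Positive units form a subgroup and are stable under base change. Squares are positive, as in the previous proof. If $-1$ is positive, then the two inclusions $S^0\to S^0\vee S^0\simeq(\Gm)_+$ are homotopic. The identity of $S^0$ is then null, so $S$ is negligible.

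We use the following principle.

$(*)$ Let $q\in\OO(S)[t]$ have unit values at $0$ and $1$, and put $Z=V(q)$. Suppose that $N\to\A^1_S$ is étale and an isomorphism over $Z$, with $N$ negligible. Then $q(1)/q(0)$ is positive.

Indeed $N_+$ and $(N\setminus Z)_+$ are trivial in $\cH(S)$, so Nisnevich excision gives $(\A^1\setminus Z)_+\simeq\A^1_+\simeq S^0$. The sections $0$ and $1$ of $\A^1\setminus Z$ are therefore homotopic, and we compose with $q$.

Suppose now that $u$ is positive and that $2$ and $1+u$ are units. Take $q=t^2+u$. Then $Z$ is finite étale over $S$. If $z$ is the tautological root, then $-1=z^2/u$ is positive on $Z$, so $Z$ is negligible. Applying $(*)$ with $N=\A^1_Z\setminus\{t=-z\}$, we find that $1+u$ is positive.

On $V_3$, this shows that $2$ is positive. Since $-2$ is a square, $V_3$ is negligible. On $V_2[1/2]$ we find in turn that $2$, $3$, $6$ and $7$ are positive. Since $-7=(2y+1)^2$, the scheme $V_2[1/2]$ is negligible. Finally apply $(*)$ over $V_2$, with $q=1-2t$ and $N=\A^1_{V_2[1/2]}$. It shows that $-1$ is positive on $V_2$.
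\end{proof}

\begin{corr}\label{corr:support}
Let $S$ be a $V_p$-scheme and $E\in\cL(S)$. Then $E(X)=*$ for every $X\in\Sm_S$ with $X(\FF_p)=\emptyset$.
\end{corr}
\begin{proof}
The prime $6/p$ is invertible on $V_p$, so no residue field of $X$ is $\FF_2$ or $\FF_3$. By Lemma \ref{lemm:units} the restriction of $E$ to $\Sm_X$ lies in $\cH(X)$. This category is trivial by Lemma \ref{lemm:negligible}.
\end{proof}

\section{The Rings \texorpdfstring{$\FF_3$ and $\ZZ/4$}{F3 and Z/4}}\label{sec:rings}

Let $\Lambda$ be a finite local ring. By $X(\Lambda)$ we always mean the set of all morphisms $\Spec\Lambda\to X$. If $X$ is affine, this is a closed subset of $\Lambda^{\OO(X)}$ and so is profinite. These topologies glue to a topology on $X(\Lambda)$ for any scheme $X$. If $X\to S$ is locally of finite presentation, then $X(\Lambda)\to S(\Lambda)$ is a local homeomorphism, since locally $X(\Lambda)$ is a clopen subset of $S(\Lambda)\times\Lambda^n$.

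The functor $X\mapsto X^\pm=X(\FF_3)\sqcup X(\ZZ/4)$ preserves fibre products. By Hensel's lemma it takes Nisnevich covers to jointly surjective families. It therefore induces an adjunction
\[ e^*\colon\Shv(\Sm_S)\rightleftarrows\Shv(S^\pm)\colon e_*,\qquad e^*X=X^\pm, \]
in which $e^*$ preserves finite products. Because $(\Gm\times S)^\pm=\{\pm1\}\times S^\pm$, the functor $e_*$ takes values in $\rho$-local sheaves.

For the rest of this section fix $p\in\{2,3\}$ and an affine $V_p$-scheme $S$. Put $\Lambda=\ZZ/4$ if $p=2$, and $\Lambda=\FF_3$ if $p=3$. Then $S^\pm=S(\Lambda)$.

\begin{prop}\label{prop:exceptional}
The functor $e_*\colon\Shv(S(\Lambda))_*\to\cL(S)$ is an equivalence.
\end{prop}

The proof takes four lemmas. Let $\cC$ be the category of unpointed $\rho$-local sheaves $E$ such that $E(X)=*$ whenever $X(\FF_p)=\emptyset$. Write $L\colon\Shv(\Sm_S)\to\cC$ for the localisation; it preserves finite products. By Corollary \ref{corr:support} we have $\cL(S)=\cC_*$.

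For affine $X$, the evaluation map $\OO(X)\to C(X(\FF_p),\FF_p)$ is surjective. Indeed its image contains the indicator function $1-(f-\lambda)^{p-1}$ of each set $\{f=\lambda\}$, and these sets generate the Boolean algebra of clopen subsets. In particular every clopen subset has the form $X_f(\FF_p)$.

\begin{lemm}\label{lemm:description}
Restriction identifies $\cC$ with the category of presheaves $E$ on affine smooth $S$-schemes such that
\begin{enumerate}[(a)]
\item $E$ takes finite disjoint unions to products,
\item $E$ inverts every étale morphism which is bijective on $\FF_p$-points, and
\item $E$ is $\rho$-local.
\end{enumerate}
\end{lemm}
\begin{proof}
Let $E\in\cC$. Only (b) needs proof. Let $Y\to X$ be an étale morphism of affine smooth $S$-schemes which is bijective, and hence a homeomorphism, on $\FF_p$-points. Then the closed immersion
\[ \Spec C(X(\FF_p),\FF_p)\to X \]
lifts to $Y$. As $Y$ is finitely presented over $X$, the lift extends to a finitely presented closed subscheme $Z\subset X$ containing all $\FF_p$-points. The section $Z\to Y\times_XZ$ is open and closed. Remove its complement from $Y$ to obtain a quasi-compact open $Y'\subset Y$ with $Y'\times_XZ=Z$. None of $X\setminus Z$, $Y\setminus Z$, $Y'\setminus Z$ has an $\FF_p$-point. So Nisnevich excision shows that $E(X)\to E(Y')$ and $E(Y)\to E(Y')$ are equivalences. This proves (b).

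Conversely assume (a)--(c). In the situation of \eqref{eq:excision} put $g=1-f^{p-1}$. By (a) and (b),
\[ E(X)\simeq E(X_f)\times E(X_g),\qquad E(Y)\simeq E(Y_f)\times E(Y_g),\qquad E(X_g)\simeq E(Y_g). \]
Hence $E$ is a sheaf. If $X(\FF_p)=\emptyset$, then (b) gives $E(X)\simeq E(\emptyset)=*$. This property and (c) pass from affine to arbitrary $X$ by descent.
\end{proof}

\begin{lemm}\label{lemm:generator}
The functor $E\mapsto E(S)$ on $\cC_*$ preserves sifted colimits and is conservative.
\end{lemm}
\begin{proof}
Sifted colimits of spaces commute with finite products, so conditions (a)--(c) are stable under sifted colimits of presheaves. This proves the first claim.

Let $X$ be affine and smooth over $S$, and let $x\in X(\FF_p)$. Choose étale coordinates near $x$ and translate them by integers so that they take the value $1$ at $x$. This gives an affine neighbourhood of $x$ with an étale map to $\Gm^n\times S$. The map is a local homeomorphism on $\FF_p$-points. After passing to a principal open neighbourhood, it is injective on $\FF_p$-points. By compactness, and shrinking again, we find affine opens $X_1,\dots,X_k$ of this kind whose sets of $\FF_p$-points partition $X(\FF_p)$. Then $E(X)\simeq\prod_iE(X_i)$.

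The complement of $X_i(\FF_p)$ in $(\Gm^n\times S)(\FF_p)$ is clopen, so it equals $W(\FF_p)$ for a principal open $W$. Therefore
\[ E(X_i)\times E(W)\simeq E(\Gm^n\times S)\simeq E(S)^{2^n}. \]
Since $E(W)$ is pointed, $E(X_i)$ is a retract of $E(S)^{2^n}$, naturally in $E$. The second claim follows.
\end{proof}

\begin{lemm}\label{lemm:boolean}
There are profinite sets $P(X)$, functorial in $X\in\Sm_S$, and equivalences $(LI)(X)\simeq C(P(X),I)$, natural in $X$ and in the nonempty finite set $I$.
\end{lemm}
\begin{proof}
The functor $I\mapsto(LI)(X)$ preserves finite products. So $B=(L\FF_2)(X)$ is a commutative ring object in spaces, whose squaring map is the identity. The multiplication $B\times B\to B$ is null on $B\times0$ and on $0\times B$. Hence squaring induces zero on $\pi_i(B,0)$ for $i>0$, and these groups vanish. By translation $B$ is discrete. It is thus a Boolean ring, and we let $P(X)$ be its Stone space.

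The indicator functions $I\to\FF_2$ take a point of $(LI)(X)$ to a family of orthogonal idempotents of $B$ with sum $1$, that is, to an element of $C(P(X),I)$. This map is natural, and it is an equivalence for $I=\FF_2$. Every nonempty finite set is a retract of a power of $\FF_2$, so it is an equivalence in general.
\end{proof}

\begin{lemm}\label{lemm:line}
There is an isomorphism of sheaves of rings $L\Lambda\simeq L\A^1$, compatible with the maps from $\ZZ$.
\end{lemm}
\begin{proof}
Let $D\subset\A^1_S$ be the open subscheme where $t^2-1$ is invertible. Its $\FF_p$-points are those with $t=0$. Its translates $D+1$ and $D-1$ lie in $\Gm$.

Suppose $p=3$. By Lemma \ref{lemm:description}, the maps
\[ (D+1)\sqcup(D-1)\to\Gm,\qquad (D+1)\sqcup D\sqcup(D-1)\to\A^1 \]
are $L$-equivalences. The first of these, with $\rho$-locality, shows that $0\sqcup0\colon S\sqcup S\to D\sqcup D$ is an $L$-equivalence. So is its retract $0\colon S\to D$. Hence the inclusion of $J=\{-1,0,1\}$ into $\A^1$ is an $L$-equivalence. Since $2$ is invertible, $3$ is a section of $D$. As $LD=*$, we get $3=0$ in $(L\A^1)(S)$.

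Suppose $p=2$. Now $D+1\to\Gm$ and $D\sqcup(D+1)\to\A^1$ are $L$-equivalences. Since $3$ is invertible, $\pm2$ are sections of $D$. By $\rho$-locality, $\{0,-2\}\to D$ is an $L$-equivalence. Hence so is the inclusion of $J=\{-2,-1,0,1\}$ into $\A^1$. Identify $LD$ with $L\FF_2$, preserving $0$. A self-map of $L\FF_2$ is determined by its values on $\FF_2$. If it fixes $0$, it is therefore multiplication by an element $b$ of the Boolean ring $(L\FF_2)(S)$. If it is also invertible, then $b=1$. Applied to $t\mapsto-t$, this gives $2=-2$ in $(L\A^1)(S)$.

In both cases $L\A^1\simeq LJ$ is a sheaf of ordinary rings, by Lemma \ref{lemm:boolean}, and $\ZZ\to L\A^1$ factors through $\Lambda$. As $L$ preserves products, we obtain a ring map $L\Lambda\to L\A^1$. It is an isomorphism because $J\to\Lambda$ is bijective.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:exceptional}]
Sheaves on the profinite set $S(\Lambda)$ are the presheaves on clopen subsets which take finite disjoint unions to products. So the global sections functor on $\Shv(S(\Lambda))_*$ preserves sifted colimits and is conservative. Together with Lemma \ref{lemm:generator}, this shows that $S^0$ is a compact projective generator of both $\cC_*$ and $\Shv(S(\Lambda))_*$. Each of these categories is then freely generated under sifted colimits by the finite wedges of $S^0$; see \cite[Corollary 4.7.3.18]{HA} and \cite[Proposition 5.5.8.22]{HTT}.

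The left adjoint $e^*\colon\cC_*\to\Shv(S(\Lambda))_*$ preserves $S^0$, so it suffices to show that it is fully faithful on these wedges. For this we prove that the unit map
\[ \kappa_I\colon(LI)(X)\to(e_*e^*I)(X)=C(X(\Lambda),I) \]
is bijective for all affine $X$ and all nonempty finite sets $I$. By passing to powers and retracts, we need only treat $I=\Lambda$.

Lemmas \ref{lemm:boolean} and \ref{lemm:line} give a natural ring homomorphism
\[ \OO(X)\to(L\A^1)(X)\simeq(L\Lambda)(X)\simeq C(P(X),\Lambda). \]
This amounts to a natural continuous map $P(X)\to X(\Lambda)$. Pulling back functions along it defines a map of sheaves $\lambda\colon e_*e^*\Lambda\to L\Lambda$. The composite $\lambda\kappa_\Lambda$ fixes the constants $\Lambda$, so it is the identity by the universal property of $L\Lambda$. Thus $\kappa_\Lambda$ is injective.

Evaluation $\OO(X)\to C(X(\Lambda),\Lambda)$ is a map from $\A^1$ to an object of $\cC$, so it factors through $L\A^1\simeq L\Lambda$. The resulting map agrees with $\kappa_\Lambda$ on constants, and hence equals it. The image of $\kappa_\Lambda$ is therefore a subring which contains the evaluation of every $f\in\OO(X)$. By naturality in $I$, this image is stable under composition with arbitrary maps of sets $\Lambda\to\Lambda$. So it contains the indicator functions of all level sets of all $f$. These generate $C(X(\Lambda),\Lambda)$, and $\kappa_\Lambda$ is surjective.
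\end{proof}

\section{Residues and the Affine Line}\label{sec:residues}

In this section we work in $\MS(\ZZ)$. For $Z\subset X$ closed and $\beta\colon M(X\setminus Z)\to E$, the \emph{residue} of $\beta$ is the composite
\[ \partial_Z\beta\colon M_Z(X)\to\Sigma M(X\setminus Z)\to\Sigma E. \]
It vanishes if and only if $\beta$ extends to $X$. By Nisnevich excision it can be computed on any étale neighbourhood of $Z$. The diagonal $M_Z(X)\to M_Z(X)\otimes M(X)$ lets us multiply a residue by a class $\gamma\colon M(X)\to E'$, and then $\partial_Z(\beta\cdot\gamma)=\partial_Z\beta\cdot\gamma$.

The next lemma replaces purity for divisors which are not smooth.

\begin{lemm}\label{lemm:congruence}
Let $X$ be affine and smooth, $\varphi\in\OO(X)$ and $Z=V(\varphi)$. Let $Y$ be $\A^1$ or $\Gm$, and let $g_0,g_1\colon X\to Y$ be congruent modulo $\varphi$. Then for every $\gamma\colon M(Y)\to E$ we have
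\[ \partial_Z[\varphi]\cdot g_0^*\gamma=\partial_Z[\varphi]\cdot g_1^*\gamma. \]
\end{lemm}
\begin{proof}
Write $g_1=g_0+\varphi w$. All of the data is pulled back along $(\varphi,g_0,w)$ from the open subscheme
\[ \{(t,y,w)\in\A^3: y\in Y,\ y+tw\in Y\} \]
with its functions $t$, $y$ and $y+tw$. We may therefore assume that $\varphi\colon X\to\A^1$ is smooth.

The graph $(\varphi,\id)\colon(X,Z)\to(\A^1\times X,0\times X)$ is now a transverse map of smooth pairs. By the last part of (M4), the class $\partial_Z[\varphi]\cdot g_i^*\gamma$ is the composite
\[ M_Z(X)\to M_0(\A^1)\otimes M(X)\xrightarrow{\mathrm{Gysin}\otimes\id}T\otimes M(X)\xrightarrow{\id\otimes g_i^*\gamma}T\otimes E. \]
By naturality in (M4), the composite of the first two maps factors through $T\otimes M(Z)\to T\otimes M(X)$. The maps $g_0$ and $g_1$ agree on $Z$, so we are done.
\end{proof}

\begin{lemm}\label{lemm:divisors}
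Let $X$, $\varphi$ and $Z$ be as above, and let $a$ be a unit on $X$. Suppose that either
\begin{enumerate}[(1)]
\item $\varphi$ divides $a^2+1$, or
\item $\varphi$ divides $a^2+a+1$, and $1+a$ is a unit on $X$.
\end{enumerate}
Then $\partial_Z[\varphi]\cdot\rho^2=0$.
\end{lemm}
\begin{proof}
The annihilator of $\partial_Z[\varphi]$ is a homogeneous ideal of $H^*(X)$, two-sided by $\epsilon$-commutativity. We compute in the quotient by this ideal. There the relations (M3) hold, and by Lemma \ref{lemm:congruence} the symbol $[u]$ depends only on $u$ modulo $\varphi$. From $(-1)^2=1$ we have $2\rho=-\eta\rho^2$. Put $x=[a]$.

In case (1), $\rho=[a^2]=2x+\eta x^2$. Hence $\eta\rho=\eta[a^2]=0$, and so $2\rho=0$. It follows that $\rho^2=2\rho x+\eta\rho x^2=0$.

In case (2), $a^3\equiv1$. So $x=[a^4]$ and $\eta x=0$. Thus $[ua]=[u]+x$ for every unit $u$, and in particular $3x=[a^3]=0$. On the other hand $2\rho x=-\eta\rho^2x=0$, and likewise $2x\rho=0$. Also $x^2=\epsilon x^2=-x^2$. The elements $\rho x$, $x\rho$ and $x^2$ are killed by both $2$ and $3$, so they vanish. Since $1+a\equiv-a^2$, the Steinberg relation gives
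\[ 0=[-a][1+a]=(\rho+x)(\rho+2x)=\rho^2. \qedhere \]
\end{proof}

\begin{lemm}\label{lemm:neighbourhood}
There is an étale map $f\colon V\to\Gm$, an isomorphism over the section $1$, such that $[f]\rho^2=0$ in $H^3(V)$.
\end{lemm}
\begin{proof}
Let $a$ be the coordinate on $\PP^1_\ZZ$. The closed subschemes $Z_1=V(a^2+1)$ and $Z_2=V(a^2+a+1)$ are disjoint. The function
\[ f=\frac{a^2+a+1}{a^2+1}=1+\frac a{a^2+1} \]
is a unit on $W=\PP^1\setminus(Z_1\cup Z_2)$.

On the affine neighbourhood of $Z_1$ where $a(a^2+a+1)$ is invertible, Lemma \ref{lemm:divisors}(1) applies with $\varphi=f^{-1}$. By Lemma \ref{lemm:inverse}, the residue of $[f]\rho^2$ along $Z_1$ vanishes. On the affine neighbourhood of $Z_2$ where $a(a+1)(a^2+1)$ is invertible, Lemma \ref{lemm:divisors}(2) applies with $\varphi=f$. So the residue along $Z_2$ vanishes too.

Thus $[f]\rho^2$ extends from $W$ to $\PP^1$. By (M1), its restriction to $W\cap\A^1$ is pulled back from $\Spec\ZZ$. Its value at $a=0$ is $[1]\rho^2=0$, so this restriction is zero.

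Let $V\subset W\cap\A^1$ be the locus where $1-a^2$ is invertible. Since $f'=(1-a^2)/(a^2+1)^2$, the map $f$ is étale on $V$. Its fibre over $1$ is the section $a=0$.
\end{proof}

\begin{prop}\label{prop:square}
The map $\rho^2\otimes\id\colon A\to G^{\otimes2}\otimes A$ is null.
\end{prop}
\begin{proof}
Since $A$ is a ring with unit $\tau(1)$, it is enough to show that $\rho^2\tau(1)=0$.

Let $s$ be the coordinate on $\PP^1$, and put $U=\PP^1\setminus\{0,1,\infty\}$. The function $w=1/(1-s)$ is regular away from $1$, with $w(0)=1$ and $w(\infty)=0$. Consider
\[ \beta=[s]\cdot w^*\tau\colon M(U)\to G\otimes A. \]
The composite
\[ M(\PP^1)\to M_0(\PP^1)\oplus M_1(\PP^1)\oplus M_\infty(\PP^1)\to\Sigma M(U) \]
is null. So the three residues of $\beta$ add up to zero as maps out of $M(\PP^1)$.

By Lemmas \ref{lemm:congruence} and \ref{lemm:inverse},
\[ \partial_0\beta=\partial_0[s]\otimes\tau(1),\qquad \partial_\infty\beta=c\,\partial_\infty[s^{-1}]\otimes\tau(0)=0. \]
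The residue at $1$ can be computed on the neighbourhood $V$ of Lemma \ref{lemm:neighbourhood}. The pullback of $\rho^2\beta$ to $V\setminus f^{-1}(1)$ is zero, so $\rho^2\partial_1\beta=0$.

It follows that $\partial_0[s]\otimes\rho^2\tau(1)$ vanishes on $M(\PP^1)$. By (M2), the composite
\[ T\to M(\PP^1)\to M_0(\PP^1)\xrightarrow{\partial_0[s]}T \]
is the identity, up to sign. Hence $\id_T\otimes\rho^2\tau(1)=0$. As $T$ is invertible, the claim follows.
\end{proof}

\section{Main Theorems}\label{sec:main}

\begin{thm}\label{thm:unstable}
For every scheme $S$, the functor
\[ \cH(S)\times\Shv(S^\pm)_*\to\cL(S),\qquad (E,F)\mapsto E\times e_*F, \]
is an equivalence. If $E\in\Shv(\Sm_S)_*$ is connected, then its $\rho$-localisation is the product of its $\A^1$-invariant real étale localisation and $e_*e^*E$.
\end{thm}
\begin{proof}
As $U$ ranges over étale $S$-schemes, the categories $\Shv(\Sm_U)=\Shv(\Sm_S)_{/U}$ and $\Shv(U^\pm)=\Shv(S^\pm)_{/U^\pm}$ satisfy Nisnevich descent. Being $\rho$-local and being $\A^1$-invariant are local conditions. So source and target of our functor satisfy Nisnevich descent, and the functor commutes with restriction. We may therefore assume that $S$ is affine and lies over one of $\Spec\ZZ[1/6]$, $V_2$ and $V_3$.

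In the first case $S^\pm=\emptyset$, and $\cH(S)=\cL(S)$ by Lemma \ref{lemm:units}. In the other two cases $\cH(S)$ is trivial by Lemma \ref{lemm:negligible}, and we apply Proposition \ref{prop:exceptional}. This proves the first assertion.

Passing to left adjoints, the $\rho$-localisation of any pointed sheaf $E$ is $E'\times e_*e^*E$, where $E'$ is the localisation of $E$ into $\cH(S)$. If $E$ is connected, then so is its motivic localisation \cite[Section 2, Corollary 3.22]{MV}. The map from the latter to its $\rho$-telescope becomes an equivalence in $\cH(S)$. By Theorem \ref{thm:known}(2), the telescope is the $\A^1$-invariant real étale localisation, and it lies in $\cH(S)$. Hence it is $E'$.
\end{proof}

\begin{thm}\label{thm:stable}
For every scheme $S$ there is a canonical symmetric monoidal equivalence
\[ \Sp(\Sm_S)[\rho^{-1}]\simeq\Sp(RS)\times\Sp(S(\FF_3))\times\Sp(S(\ZZ/4)). \]
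The projection to the first factor is the canonical functor to $\SH(S)[\rho^{-1}]$. It is an equivalence if and only if $S(\FF_3)=S(\ZZ/4)=\emptyset$.
\end{thm}
\begin{proof}
Stabilise Theorem \ref{thm:unstable} and apply Theorem \ref{thm:known}(1). The resulting functor has components $\A^1$-localisation and $e^*$, both of which are symmetric monoidal. For the last claim, note that $\Sp(S^\pm)$ is zero only if $S^\pm$ is empty.
\end{proof}

Passing to modules over $H\ZZ$ gives the same statement for complexes of abelian groups in place of spectra.

Write $\MS(S)^\ret$ for the symmetric monoidal localisation of $\MS(S)$ at the real étale covers.

\begin{thm}\label{thm:MS}
For every scheme $S$, the element $\rho^2$ acts as zero on $A\in\MS(S)$. The subcategories $\MS(S)[\rho^{-1}]$ and $\MS(S)^\ret$ coincide, consist of $\A^1$-invariant objects, and are canonically equivalent to $\Sp(RS)$.
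\end{thm}
\begin{proof}
The first claim follows from Proposition \ref{prop:square} by base change. It implies that $A$ becomes zero when $\rho$ is inverted. So $\MS(S)[\rho^{-1}]=\SH(S)[\rho^{-1}]$.

The open immersion $W=\PP^1\setminus V(a^2+1)\to\PP^1$ is a real étale cover and a monomorphism. It therefore becomes an equivalence in $\MS(S)^\ret$. By (M1), the sections $0$ and $\infty$ of $W$ become homotopic. Composing with $a^2/(a^2+1)\colon W\to\A^1$ gives $\tau(1)=\tau(0)=0$. So $A$ becomes zero here too, and $\MS(S)^\ret=\SH(S)^\ret$. Now apply Theorem \ref{thm:known}(1).
\end{proof}

Being a base change from $\ZZ$, the first claim holds for derived schemes as well.

\section{Application: Realisation Functors}\label{sec:app}

Over the integers, Theorem \ref{thm:stable} is a classification of cohomology theories.

\begin{corr}
Let $E$ be a Nisnevich sheaf of spectra on $\Sm_\ZZ$ such that $E(X\times\Gm)\simeq E(X)\times E(X)$ via the sections $\pm1$. Then there are unique spectra $E_1$, $E_2$, $E_3$ and a natural equivalence
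\[ E(X)\simeq E_1^{X(\RR)}\times E_2^{X(\FF_3)}\times E_3^{X(\ZZ/4)}. \]
\end{corr}
\begin{proof}
For $S=\Spec\ZZ$, each of the three spaces in Theorem \ref{thm:stable} is a point. The projection to the first factor can be computed after base change to $\RR$, where it is real realisation \cite[Proposition 36]{Bac}. So the three projections send $\Sigma^\infty X_+$ to the suspension spectra of $X(\RR)_+$, $X(\FF_3)_+$ and $X(\ZZ/4)_+$. Now take maps into $E$.
\end{proof}

Theorem \ref{thm:MS} computes $\rho$-periodic homotopy groups without $\A^1$-invariance, including their $2$-primary part.

\begin{corr}
Let $E\in\MS(\RR)$, and let $R_\RR E$ be the real realisation of its $\A^1$-localisation. Then
\[ \colim_n\,[\Sigma^i\one,G^{\otimes n}\otimes E]\cong\pi_i(R_\RR E), \]
where the colimit is along $\rho$. For $E=\one$ this is the $i$-th classical stable stem.
\end{corr}
\begin{proof}
The category $\MS(\RR)$ is compactly generated with compact unit \cite[Section 1.5]{AI}. So $\rho$-localisation is given by the telescope \cite[Lemma 15]{Bac}, and the left hand side is $[\Sigma^i\one,E[\rho^{-1}]]$. Apply Theorem \ref{thm:MS} and \cite[Proposition 36]{Bac}.
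\end{proof}

\section{Sharpness}\label{sec:sharp}

\begin{prop}\label{prop:sharp}
If $S(\ZZ/4)\ne\emptyset$, then $\rho$ does not act as zero on $A\in\MS(S)$.
\end{prop}
\begin{proof}
By base change we may take $S=\Spec\ZZ/4$. Algebraic $K$-theory is represented by a ring spectrum $\mathrm{KGL}$ in $\MS$, compatible with base change, with $T\otimes\mathrm{KGL}\simeq\mathrm{KGL}$ \cite{AI,AHI1}. Its unit induces maps $H^1(X)\to K_1(X)$.

Over $\ZZ$, the image of $[t]$ in $K_1(\ZZ[t^{\pm1}])=\{\pm t^n\}$ is trivial at $t=1$. By (M2), its Mayer--Vietoris boundary generates the reduced $K_0$ of $\PP^1_\ZZ$. So the image is $t^{\pm1}$. Consequently $\rho$ acts on $K$-theory as multiplication by $-1\in K_1$.

The unit $1+2t$ of $(\ZZ/4)[t]$ is trivial at $t=0$, so it defines a map $A\to\Sigma^{-1}\mathrm{KGL}$. Multiplying by $\rho$ and evaluating at $t=1$ gives the symbol $\{-1,-1\}\in K_2(\ZZ/4)$. This symbol is the nonzero element of $K_2(\ZZ/4)\cong\ZZ/2$ \cite{DS}.
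\end{proof}

\begin{prop}\label{prop:zariski}
There is a nonzero, $\A^1$-invariant, $\rho$-local Zariski sheaf of spectra $E$ on $\Sm_\RR$ with $E(\Spec\RR)=0$. In particular the unit does not generate the $\rho$-local Zariski sheaves, and Theorem \ref{thm:stable} fails for the Zariski topology.
\end{prop}
\begin{proof}
Let $Y$ be an elliptic curve over $\RR$. For $X$ smooth, connected and of finite type, put $N(X)=Y(X)/Y(\RR)$ and
\[ E(X)=C^*(X(\RR);\ZZ)\otimes^L N(X), \]
where $C^*$ denotes singular cochains. Extend $E$ to disjoint unions by taking products.

Rational maps from smooth varieties to $Y$ are everywhere defined, and maps from $\Gm$ to $Y$ over a field are constant. So $N(X)$ is unchanged if $X$ is replaced by a nonempty open subscheme, by $X\times\Gm$, or by $X\times\A^1$. Hence $E$ inherits the Mayer--Vietoris property, $\rho$-locality and $\A^1$-invariance from $C^*(X(\RR);\ZZ)$.

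Finally $N(\Spec\RR)=0$. On the other hand $E(Y)\ne0$, because $Y(\RR)$ is nonempty and $N(Y)=\operatorname{End}(Y)\neq0$.
\end{proof}

\begin{thebibliography}{ABEH25}

\bibitem[ABEH25]{ABEH} A. Asok, T. Bachmann, E. Elmanto and M. J. Hopkins, \emph{Unstable motivic and real-étale homotopy theory}, arXiv:2501.15651.

\bibitem[AHI23]{AHI1} T. Annala, M. Hoyois and R. Iwasa, \emph{Algebraic cobordism and a Conner--Floyd isomorphism for algebraic K-theory}, arXiv:2303.02051.

\bibitem[AHI24]{AHI2} T. Annala, M. Hoyois and R. Iwasa, \emph{Atiyah duality for motivic spectra}, arXiv:2403.01561.

\bibitem[AHW17]{AHW} A. Asok, M. Hoyois and M. Wendt, \emph{Affine representability results in $\A^1$-homotopy theory, I: Vector bundles}, Duke Math. J. 166 (2017).

\bibitem[AI22]{AI} T. Annala and R. Iwasa, \emph{Motivic spectra and universality of K-theory}, arXiv:2204.03434.

\bibitem[Bac18]{Bac} T. Bachmann, \emph{Motivic and real étale stable homotopy theory}, Compos. Math. 154 (2018), arXiv:1608.08855.

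\bibitem[BH21]{BH} T. Bachmann and M. Hoyois, \emph{Remarks on étale motivic stable homotopy theory}, arXiv:2104.06002.

\bibitem[Bur26]{Bur} V. Burghardt, \emph{Loyalty of the affine line in motivic homotopy theory}, arXiv:2610.11802.

\bibitem[DS75]{DS} R. K. Dennis and M. R. Stein, \emph{$K_2$ of discrete valuation rings}, Adv. Math. 18 (1975).

\bibitem[ES19]{ES} E. Elmanto and J. Shah, \emph{Scheiderer motives and equivariant higher topos theory}, arXiv:1912.11557.

\bibitem[Hoy24]{Hoy} M. Hoyois, \emph{Remarks on the motivic sphere without $\A^1$-invariance}, arXiv:2410.16757.

\bibitem[Lur09]{HTT} J. Lurie, \emph{Higher Topos Theory}, Ann. of Math. Stud. 170, Princeton University Press, 2009.

\bibitem[Lur17]{HA} J. Lurie, \emph{Higher Algebra}, 2017.

\bibitem[MV99]{MV} F. Morel and V. Voevodsky, \emph{$\A^1$-homotopy theory of schemes}, Publ. Math. IHÉS 90 (1999).

\bibitem[Tan26]{Tang} L. Tang, \emph{The $\mathbf{P}^1$-motivic Gysin map}, arXiv:2604.24888.

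\end{thebibliography}

\end{document}
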